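\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{\textsc{Graph products of equationally Noetherian groups are equationally Noetherian}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a graph product of finitely many equationally Noetherian groups is equationally Noetherian. This was known for free products, by Sela, and for graphs of girth at least $6$, by Valiunas. The proof describes a large subgroup of an ultrapower of the graph product as an iterated amalgamated product with commuting subgroups, and gives a criterion for passing from one stage to the next. It follows that limit groups over such a graph product $G$ are fully residually $G$ and Hopfian, and that there are only countably many of them.
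\end{abstract}

\tableofcontents

\section{Introduction}

In \cite[Theorem 9.1]{sela}, Sela proved that the free product of two equationally Noetherian groups is equationally Noetherian. Here a group is \emph{equationally Noetherian} if every system of coefficient-free equations in finitely many variables has the same solutions in it as some finite subsystem. The corresponding statement for direct products is immediate, so it is natural to ask whether the property is preserved by all graph products over finite graphs. Valiunas \cite{valiunas} showed that it is when the graph has girth at least $6$, and left the general case open. In this paper we settle it, with no restriction on the finite graph.

\medskip
The property is the group-theoretic form of Hilbert's basis theorem, and it underlies algebraic geometry over groups \cite{bmr} and the theory of limit groups \cite{ould}. It holds for linear groups \cite{bmr}, hyperbolic groups \cite{wr} and free solvable groups \cite{gr}. Some graph products have it because they are linear: this covers right-angled Artin groups and, by work of Berlai and de la Nuez Gonz\'alez \cite{berlai}, graph products of groups which are linear over $\mathbb{C}$. Ohana \cite{ohana} has established it for a class of colourable hierarchically hyperbolic groups. For arbitrary vertex groups neither linearity nor such a geometric structure is available, and to our knowledge the problem was open even for the pentagon.

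\medskip
Groves and Hull \cite{gh} extended Sela's method to groups acting acylindrically on hyperbolic spaces. Their theorem reduces the problem to sequences of solutions which move a point by a bounded amount. Valiunas applied it to the action of a graph product on its contact graph, and used the girth assumption to analyse the bounded sequences. We use the same reduction, and our contribution is the treatment of the bounded sequences. The terms of such a sequence are products of boundedly many elements of smaller graph products. The difficulty is that these elements may be arbitrarily long, and that the smaller graph products overlap.

\medskip
Our approach comes from Fruchter's proof that limit groups over coherent right-angled Artin groups are cyclic subgroup separable \cite{fruchter}. Fruchter regards an exponential completion, which contains all the limit groups, as an iterated \emph{free product with commuting subgroups}, and carries separability up the construction using a criterion of Loginova and retractions. We do the same inside an ultrapower $G^*$ of a graph product $G$. The property to be carried up is the following: a subgroup $H\le G^*$ \emph{lifts} if its inclusion in $G^*$ is induced by a sequence of homomorphisms $H\to G$. A group is equationally Noetherian exactly when all finitely generated subgroups of its ultrapower lift.

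For a set of vertices $\Delta$, let $G_\Delta$ be the subgroup generated by the corresponding vertex groups. We adjoin the ultrapowers $G_\Delta^*$ one at a time, in order of increasing $|\Delta|$. Each step turns out to be a free product with commuting subgroups, amalgamated along the part of $G_\Delta^*$ which is already present (Lemma \ref{amalgam}). Lemma \ref{criterion} takes the place of Loginova's criterion. This leads to the following theorems.

\begin{namedtheorem}[Theorem 1]
Let $G$ be a graph product over a finite graph, and let $\K$ be a collection of sets of vertices which is closed under taking subsets. If $G_\Delta$ is equationally Noetherian for every $\Delta\in\K$, then every finitely generated subgroup of $\langle G_\Delta^* \mid \Delta\in\K\rangle\le G^*$ lifts.
\end{namedtheorem}

\begin{namedtheorem}[Theorem 2]
A graph product over a finite graph is equationally Noetherian if and only if all of its vertex groups are.
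\end{namedtheorem}

The vertex groups may have torsion and need not be finitely generated. When they are finitely generated, Theorem 2 also holds for equations with coefficients (Corollary \ref{coefficients}). The graph does have to be finite. Indeed, in the symmetric group $S_n$, $n\ge4$, the elements $x=(1\,2)$ and $y=(1\,2\,\cdots\,n)$ satisfy $[x,y^kxy^{-k}]=1$ for $2\le k\le n-2$ but not for $k=n-1$. Hence the free product of all the groups $S_n$ is not equationally Noetherian.

\medskip
The main ingredient in Lemma \ref{criterion} is a bound on the shortest solution of a system of equations, which holds in every graph product over a finite graph (Proposition \ref{closed}). To prove it we construct canonical representatives over an infinite alphabet. The use of such representatives to move equations into a free group is due to Rips and Sela \cite{rs}, and a reduction to finitely many letters also appears in the work of Diekert and Lohrey on graph products \cite{dl}.

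\medskip
The final section records what Theorem 2 gives for limit groups.

\begin{namedtheorem}[Proposition 3]
Let $G$ be a graph product of equationally Noetherian groups over a finite graph. Then every limit group over $G$ is fully residually $G$. Moreover, the finitely generated residually $G$ groups are Hopfian, and they form only countably many isomorphism classes.
\end{namedtheorem}

\section{Preliminaries}

\subsection{Notations and conventions}
\label{notation}
Throughout, $\Gamma$ is a finite simple graph with vertex set $V$. The set of neighbours of $v\in V$ is $\lk(v)$, and $\st(v)=\lk(v)\cup\{v\}$. A vertex is not adjacent to itself. For non-empty $\Delta\subseteq V$ we put $\Delta^\perp=\bigcap_{v\in\Delta}\lk(v)$. We call $\Gamma$ a \emph{join} if its complement graph is disconnected.

\medskip
Suppose that a group $M$ contains a direct product $B\times C$, and that $B$ is also a subgroup of a group $A$. Then
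\[
M\ast_{B\times C}(A\times C)
\]
is the quotient of $M\ast_BA$ by the relations $[C,A]=1$. When $B=1$ this is the free product of $M$ and $A$ with commuting subgroups $C$ and $A$.

We will use a standard consequence of the normal form theorem for amalgams. If $M'\le M$ and $N'\le N$ meet $E$ in the same subgroup $E'$, then the subgroup of $M\ast_EN$ which they generate is $M'\ast_{E'}N'$.

\subsection{Equations and ultrapowers}
A \emph{system of equations} is a subset $\Sigma$ of a free group $F(x_1,\ldots,x_k)$. Its \emph{solutions} in a group $G$ are the tuples $\mathbf{g}\in G^k$ such that $w(\mathbf{g})=1$ for all $w\in\Sigma$. Coefficients are allowed only where we say so.

\begin{definition}
A group $G$ is \emph{equationally Noetherian} if every system of equations has a finite subsystem with the same solutions in $G$.
\end{definition}

This property passes to subgroups. Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$; the words ``almost all'' refer to $\omega$. The \emph{ultrapower} $G^*$ is the group of sequences in $G$, two sequences being identified if they agree for almost all $n$. We write $[g_n]$ for the class of $(g_n)$, and regard $H^*$ as a subgroup of $G^*$ when $H\le G$. If a finite system implies an equation in $G$, then it does so in $G^*$. Hence $G^*$ is equationally Noetherian whenever $G$ is.

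\begin{definition}
A subgroup $H\le G^*$ \emph{lifts} if there are homomorphisms $\lambda_n:H\to G$ such that $h=[\lambda_n(h)]$ for every $h\in H$.
\end{definition}

It suffices to define $\lambda_n$ for almost all $n$, and to check the equality on generators of $H$. If $H$ lifts, so do its subgroups. The next lemma is a reformulation of a criterion from \cite{gh}.

\begin{lemma}
\label{lifting}
A group $G$ is equationally Noetherian if and only if every finitely generated subgroup of $G^*$ lifts.
\end{lemma}

\begin{proof}
Let $G$ be equationally Noetherian and let $\mathbf{g}=[\mathbf{g}_n]$ be a finite tuple in $G^*$. The system of all relations of $\mathbf{g}$ is equivalent in $G$ to a finite subsystem, which $\mathbf{g}_n$ satisfies for almost all $n$. For these $n$ the assignment $\mathbf{g}\mapsto\mathbf{g}_n$ extends to a homomorphism.

Conversely, suppose that $\Sigma=\{w_1,w_2,\ldots\}$ is not equivalent to a finite subsystem. Choose $\mathbf{g}_n$ which satisfies $w_1,\ldots,w_n$ but not $\Sigma$. Then $\mathbf{g}=[\mathbf{g}_n]$ satisfies $\Sigma$. If $\langle\mathbf{g}\rangle$ lifted, then $\mathbf{g}_n=\lambda_n(\mathbf{g})$ would satisfy $\Sigma$ for almost all $n$, which is absurd.
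\end{proof}

\subsection{Graph products}
The \emph{graph product} $G$ of groups $\{G_v\}_{v\in V}$ over $\Gamma$ is the quotient of their free product by the relations $[G_u,G_v]=1$ for adjacent $u$ and $v$. For $S\subseteq V$, the subgroup $G_S=\langle G_v\mid v\in S\rangle$ is the graph product over the full subgraph on $S$. Killing the other vertex groups gives a retraction $r_S:G\to G_S$, and $r_S(G_T)=G_{S\cap T}$. We also write $r_S$ for the induced retraction $G^*\to G_S^*$.

\medskip
A \emph{syllable} with \emph{label} $v$ is a non-trivial element of $G_v$. A word in syllables is \emph{reduced} if it does not contain two syllables with the same label $u$ such that all labels between them lie in $\lk(u)$. By Green's normal form theorem \cite{green}, every $g\in G$ is represented by a reduced word, which is unique up to interchanging neighbouring syllables with adjacent labels. We may therefore speak of the syllables of $g$, meaning occurrences, and of the set $\supp(g)$ of their labels. We have $g\in G_S$ if and only if $\supp(g)\subseteq S$. A product $g_1\cdots g_k$ is \emph{reduced} if concatenating reduced words for the factors gives a reduced word.

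If $t_1\cdots t_m$ is a reduced word for $g$, declare $t_i<t_j$ when $i<j$ and the labels of $t_i$ and $t_j$ are not adjacent, and take the transitive closure. This partial order does not depend on the reduced word. Syllables with the same label are comparable, and any downward closed set of syllables can be moved to the front of the word. Minimal and maximal syllables are called \emph{first} and \emph{last}.

\medskip
The following two lemmas express familiar features of the quasi-median geometry of $G$ (see \cite{genevois}). We give direct proofs.

\begin{lemma}
\label{tripod}
If $g_1g_2g_3=1$, then there are reduced products $g_i=a_ie_ia_{i+1}^{-1}$, with indices modulo $3$, in which each $\supp(e_i)$ is a possibly empty clique.
\end{lemma}

\begin{proof}
Choose reduced products $g_1=g'b$ and $g_2=b^{-1}g''$ in which $b$ has as many syllables as possible. Let $Q$ be the set of vertices which label both a last syllable of $g'$ and a first syllable of $g''$. This is a clique. Collecting these syllables gives reduced products $g'=ae$ and $g''=e'c$ with $\supp(e)=\supp(e')=Q$. By the choice of $b$ we also have $\supp(ee')=Q$.

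We claim that $g_1g_2=a(ee')c$ is reduced. The products $a(ee')$ and $(ee')c$ are reduced, since they have the same sequences of labels as $g'$ and $g''$. So a failure would involve a syllable of $a$ and a syllable of $c$ with the same label $u$, with all labels between them in $\lk(u)$. In particular $Q\subseteq\lk(u)$. These two syllables would be last in $g'$ and first in $g''$, so $u\in Q$, a contradiction. Now take $(a_1,a_2,a_3)=(a,b^{-1},c^{-1})$ and $(e_1,e_2,e_3)=(e,e',(ee')^{-1})$.
\end{proof}

Let $\Delta\subseteq V$ be non-empty. Every $g\in G$ can be written as $g=h_\Delta(g)g'$, where $h_\Delta(g)\in G_\Delta$ and no first syllable of $g'$ has its label in $\Delta$. This expression is unique: for $1\ne a\in G_\Delta$ the product $ag'$ is reduced, and so has a first syllable with label in $\Delta$.

\begin{lemma}
\label{head}
Let $g\in G$.
\begin{enumerate}
\item For every $S\subseteq V$ we have $h_\Delta(gG_S)\subseteq h_\Delta(g)G_{S\cap\Delta}$.
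\item If $g\notin G_{\Delta\cup\Delta^\perp}$, then $h_\Delta(gG_\Delta)\subseteq h_\Delta(g)G_{\Delta\setminus\{v\}}$ for some $v\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=h_\Delta(g)g'$ and let $s$ be a syllable with label $v$. Multiplying $g'$ on the right by $s$ changes a last syllable, deletes one, or appends $s$. A new first label can appear only in the third case, and it does so exactly when $g'\in G_{\lk(v)}$. Therefore
\begin{equation}
\label{step}
h_\Delta(gs)=\begin{cases}h_\Delta(g)s&\text{if $v\in\Delta$ and $h_\Delta(g)^{-1}g\in G_{\lk(v)}$,}\\ h_\Delta(g)&\text{otherwise.}\end{cases}
\end{equation}
This gives the first assertion.

For the second, choose $u\in\supp(g)\setminus(\Delta\cup\Delta^\perp)$ and a vertex $v\in\Delta$ which is not adjacent to $u$. The double coset $G_\Delta gG_\Delta$ is disjoint from the subgroup $G_{V\setminus\{u\}}$, and hence from $G_{\lk(v)}$. By (\ref{step}), multiplying an element of $gG_\Delta$ on the right by a syllable with label $v$ never changes $h_\Delta$. Applying (\ref{step}) one syllable at a time finishes the proof.
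\end{proof}

\subsection{Acylindrical actions}
An action of $G$ on a connected graph is \emph{acylindrical} if for every $\varepsilon$ there are $R$ and $N$ such that, for any two vertices at distance at least $R$, at most $N$ elements of $G$ move both by at most $\varepsilon$. By \cite[Theorem 1.1]{osin}, if $G$ acts acylindrically on a hyperbolic graph, then the orbits are bounded, or $G$ is virtually cyclic, or the action is non-elementary. We will need two further results, and only in the proof of Theorem 2.

\begin{theorem}[{\cite[Theorem B]{gh}}]
\label{groveshull}
Let $G$ act acylindrically and non-elementarily on a hyperbolic graph $Y$. Suppose that the following holds for every group $H$ with a finite generating set $Z$, and every sequence of homomorphisms $\varphi_n:H\to G$ such that
\begin{equation}
\label{nondivergent}
\lim_\omega\ \min_{y}\ \max_{z\in Z}\ d(y,\varphi_n(z)y)<\infty,
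\end{equation}
where $y$ ranges over the vertices of $Y$: the kernel of $[\varphi_n]:H\to G^*$ is contained in $\ker\varphi_n$ for almost all $n$. Then $G$ is equationally Noetherian.
\end{theorem}

The \emph{contact graph} of a graph product $G$ has a vertex for each pair $(v,gG_{\st(v)})$ with $v\in V$ and $g\in G$, and two vertices are adjacent if their cosets intersect. These pairs correspond to the hyperplanes of the Cayley graph of $G$ with respect to $\bigcup_vG_v$, and the cosets are their carriers \cite{genevois}.

\begin{theorem}[{\cite[Corollary C]{valiunas}}]
\label{contact}
Let $G$ be a graph product of non-trivial groups over a finite graph. Then the contact graph of $G$ is quasi-isometric to a tree, and $G$ acts on it acylindrically.
\end{theorem}

\section{Canonical representatives and bounded solutions}

In this section $G$ is a graph product of arbitrary groups over a non-empty finite graph $\Gamma$, and
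\[
B=\langle G_S^*\mid S\subsetneq V\rangle\le G^*.
\]
Our goal is to show that $B$ is algebraically closed in $G^*$.

\begin{prop}
\label{closed}
If a finite system of equations with coefficients in $B$ has a solution in $G^*$, then it has a solution in $B$.
\end{prop}

If $|V|=1$ then $B=1$ and the trivial tuple is a solution. If $\Gamma$ is a join then $B=G^*$. So until the proposition is proved we assume that $|V|\ge2$ and that $\Gamma$ is not a join. Let $\|g\|$ be the word length of $g\in G$ with respect to $\bigcup_{S\subsetneq V}G_S$. Since $V$ has finitely many subsets, $[g_n]\in B$ whenever $\|g_n\|$ is bounded.

\medskip
Choose a walk in the complement graph which starts at a vertex $v$ and visits every vertex, and then retrace it. This gives a sequence
\[
v=v_0,\ v_1,\ \ldots,\ v_\ell=v
\]
in which every vertex occurs, $v_q=v_{\ell-q}$ for all $q$, and consecutive terms are distinct and not adjacent in $\Gamma$. Note that $\st(v)\ne V$. Walks in the complement graph are a standard way to produce strongly separated hyperplanes (see \cite{bc}). We use this one to mark places at which an element can be cut canonically.

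\begin{definition}
A \emph{chain} in $g\in G$ is a sequence of syllables $s_0<s_1<\cdots<s_\ell$ of $g$ in which $s_q$ has label $v_q$. Its \emph{ends} are the pair $(s_0,s_\ell)$. A \emph{window} of $g$ is a pair $W=(s,s')$ of ends of a chain such that no other pair $(r,r')$ of ends of a chain satisfies $s\le r$ and $r'\le s'$. We put
\[
W^-=\prod_{t\not\ge s}t\qquad\text{and}\qquad W^+=\prod_{t\le s'}t,
\]
where $t$ runs over the syllables of $g$ in the order of a reduced word.
\end{definition}

Since $v_q$ and $v_{q+1}$ are not adjacent, a chain is simply a subsequence with labels $v_0,\ldots,v_\ell$ in any given reduced word for $g$. The syllables with label $v$ are linearly ordered, and no window is nested in another. So the windows of $g$ can be listed as $W_1,\ldots,W_k$ with both their left ends and their right ends strictly increasing. The \emph{path} of $g$ is the sequence
\[
1,\ W_1^-,\ W_1^+,\ \ldots,\ W_k^-,\ W_k^+,\ g.
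\]

\begin{lemma}
\label{windows}
Let $g\in G$.
\begin{enumerate}
\item Consecutive terms $p,p'$ of the path of $g$ satisfy $\|p^{-1}p'\|\le2\ell+4$.
\item Multiplying the path of $g^{-1}$ on the left by $g$ gives the path of $g$ in reverse.
\item If $g=g'g''g'''$ is reduced, then the windows of $g$ with both ends in $g''$ are the windows of $g''$. For such a window, $W^\pm$ computed in $g$ equals $g'$ times $W^\pm$ computed in $g''$.
\item If $g=g'g''$ is reduced, then at most $\ell$ windows of $g$ have one end in each factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A reduced word without a chain represents an element of norm at most $\ell+1$. To see this, cut it just before the leftmost syllable with label $v_0$, then just before the next syllable with label $v_1$, and so on for as long as possible. This produces at most $\ell+1$ pieces, and the $q$th piece, counting from $0$, omits the label $v_q$. In particular (1) holds if $g$ has no windows.

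Otherwise, let $t_1\cdots t_m$ be a reduced word for $g$, put $f_i=t_1\cdots t_i$, and write $W_a=(t_{i_a},t_{j_a})$. None of the subwords
\[
t_1\cdots t_{i_1},\qquad t_{i_a+1}\cdots t_{i_{a+1}},\qquad t_{i_a+1}\cdots t_{j_a},\qquad t_{i_k+1}\cdots t_m
\]
contains a window. So none contains a chain, and each has norm at most $\ell+1$. A syllable to the right of $t_{i_a}$ which is not greater than $t_{i_a}$ has its label in $\lk(v)$, and therefore $W_a^-\in f_{i_a}G_{\st(v)}$. Similarly $W_a^+\in f_{j_a}G_{\st(v)}$. The triangle inequality now gives the bound.

(2) Inversion reverses the order on syllables. Since $v_q=v_{\ell-q}$, it takes chains to chains, and takes a window $W=(s,s')$ of $g$ to a window $\overline{W}=(s'^{-1},s^{-1})$ of $g^{-1}$. We have $g=W^+\prod_{t\not\le s'}t$, and the inverse of the second factor is $\overline{W}^{\,-}$. Hence $g\overline{W}^{\,-}=W^+$, and by symmetry $g\overline{W}^{\,+}=W^-$.

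(3) The first statement is clear from the description of chains as subsequences. Let $(s,s')$ be a window of $g''$, and choose a chain with these ends. Every syllable of $g$ has the same label as some member of the chain. Hence all syllables of $g'$ are less than $s'$, and all syllables of $g'''$ are greater than $s$. Also, no syllable of $g'$ is greater than $s$, and no syllable of $g'''$ is less than $s'$. So both products defining $W^\pm$ in $g$ involve all of $g'$ and none of $g'''$. Finally, the order on the syllables of $g''$ is the restriction of the order for $g$.

(4) Choose a chain for each such window. The number of its members which lie in $g'$ is between $1$ and $\ell$. Suppose that this number is the same for two windows $(s,s')$ and $(r,r')$, where $s<r$ and $s'<r'$. Follow the chain starting at $r$ through $g'$, and then the chain ending at $s'$ through $g''$. The result is a chain with ends $(r,s')$, which is impossible because $(s,s')$ is a window.
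\end{proof}

Let $X=\{x\in G\mid\|x\|\le2\ell+4\}$, introduce a letter $\hat{x}$ for each $x\in X$, and put
\[
\Phi=\big\langle\,\hat{x}\ \ (x\in X)\ \big|\ \hat{x}\,\widehat{x^{-1}}=1\ \ (x\in X)\,\big\rangle.
\]
This is a free product of cyclic groups, one for each set $\{x,x^{-1}\}$. A factor has order $2$ if $x=x^{-1}$, and is infinite otherwise. Let $\ev:\Phi\to G$ be the homomorphism $\hat{x}\mapsto x$.

If $p_0,\ldots,p_{2k+1}$ is the path of $g$ and $x_j=p_{j-1}^{-1}p_j$, then $x_j\in X$ by Lemma \ref{windows}(1). The \emph{canonical representative} of $g$ is
\[
\theta(g)=\hat{x}_1\cdots\hat{x}_{2k+1}\in\Phi.
\]
Clearly $\ev(\theta(g))=g$. If $g\in G_S$ for some $S\subsetneq V$, then $g$ has no chains, and so $\theta(g)=\hat{g}$.

\begin{lemma}
\label{canonical}
If $g_1g_2g_3=1$, then there are $l_i,c_i\in\Phi$, with indices modulo $3$, such that
\[
\theta(g_i)=l_ic_il_{i+1}^{-1},
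\]
each $c_i$ is a product of at most $4\ell+1$ letters, and $\ev(c_1c_2c_3)=1$.
\end{lemma}

\begin{proof}
Write $g_i=a_ie_ia_{i+1}^{-1}$ as in Lemma \ref{tripod}, and let $l_i$ be the word defining $\theta(a_i)$ with its final letter removed. The element $e_i$ has no windows, since it has at most one syllable with label $v$. By parts (3) and (4) of Lemma \ref{windows}, the list of windows of $g_i$ consists of those of $a_i$, then at most $2\ell$ others, and then those of $a_{i+1}^{-1}$.

By part (3), the path of $g_i$ begins with the path of $a_i$ without its final term. By parts (2) and (3), the reversed path of $g_i$ begins with $g_i$ times the path of $a_{i+1}$, again without its final term. These two portions of the path of $g_i$ spell $l_i$ and $l_{i+1}^{-1}$. At most $4\ell$ terms lie between them, so the remaining steps spell a word $c_i$ with at most $4\ell+1$ letters. Finally, $\ev(l_1c_1c_2c_3l_1^{-1})=g_1g_2g_3=1$.
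\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
Write each coefficient as a product of elements of the groups $G_S^*$, $S\subsetneq V$. Introduce new variables for these elements, for the identity, for inverses and for partial products. We may then assume that every equation has one of the forms
\[
z=b\qquad\text{or}\qquad z_1z_2z_3=1,
\]
where $z,z_1,z_2,z_3$ are variables, not necessarily distinct, and $b=[b_n]$ with all $b_n$ in some $G_S$, $S\subsetneq V$. Let $\Sigma_n$ be the system over $G$ obtained by replacing each $b$ by $b_n$. It has a solution for almost all $n$.

For such an $n$, fix a solution and define a system $\widehat{\Sigma}_n$ with coefficients in $\Phi$ as follows. Replace each equation $z=b_n$ by $z=\hat{b}_n$. For each equation $z_1z_2z_3=1$, apply Lemma \ref{canonical} to the values of $z_1,z_2,z_3$ to obtain words $c_1,c_2,c_3$. Introduce three new variables $y_1,y_2,y_3$, and replace the equation by
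\[
z_i=y_ic_iy_{i+1}^{-1}\qquad(i\bmod 3).
\]
The canonical representatives of the fixed solution, together with the elements $l_i$, solve $\widehat{\Sigma}_n$ in $\Phi$. Conversely, since $\ev(c_1c_2c_3)=1$, the map $\ev$ takes \emph{every} solution of $\widehat{\Sigma}_n$ to a solution of $\Sigma_n$.

The total length of the coefficients of $\widehat{\Sigma}_n$ is bounded independently of $n$. Let $\Phi_n$ be the free factor of $\Phi$ generated by the letters which occur in them. Since $\Phi$ retracts onto $\Phi_n$, the system $\widehat{\Sigma}_n$ has a solution in $\Phi_n$. Now $\Phi_n$ is a free product of boundedly many copies of $\mathbb{Z}$ and $\mathbb{Z}/2\mathbb{Z}$. So, up to renaming letters, there are only finitely many pairs $(\Phi_n,\widehat{\Sigma}_n)$. Choosing one solution for each, we find a number $R$, independent of $n$, such that $\widehat{\Sigma}_n$ has a solution whose entries are products of at most $R$ letters.

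Applying $\ev$ gives a solution of $\Sigma_n$ whose entries have norm at most $(2\ell+4)R$. Together these form a solution in $B$.
\end{proof}

We will use the proposition through the following consequence, in which $\Gamma$ is again any non-empty finite graph.

\begin{cor}
\label{retraction}
Suppose that $G$ is equationally Noetherian, and let $D\le G^*$ be finitely generated. Then there is a homomorphism $D\to B$ which is the identity on $D\cap B$. In particular, $D\cap B$ is contained in a finitely generated subgroup of $B$.
\end{cor}

\begin{proof}
Let $\mathbf{d}$ be a finite tuple generating $D$, and let $\mathcal{W}$ be the set of words $w$ with $w(\mathbf{d})\in B$. Since $G^*$ is equationally Noetherian, the system
\[
\{\,w(\mathbf{y})=w(\mathbf{z})\mid w\in\mathcal{W}\,\}
\]
in two tuples of variables is equivalent in $G^*$ to the subsystem indexed by a finite set $\mathcal{W}_0\subseteq\mathcal{W}$. The equations $w(\mathbf{y})=w(\mathbf{d})$, $w\in\mathcal{W}_0$, have coefficients in $B$ and are solved by $\mathbf{d}$. By Proposition \ref{closed} they have a solution $\mathbf{b}$ in $B$. Therefore $w(\mathbf{b})=w(\mathbf{d})$ for all $w\in\mathcal{W}$. As $\mathcal{W}$ contains every relation of $\mathbf{d}$, the assignment $\mathbf{d}\mapsto\mathbf{b}$ defines the required homomorphism.
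\end{proof}

\section{Ultrapowers and equational Noetherianity}

We now build up the ultrapower of a graph product $G$ in stages. If $\K$ is a collection of subsets of $V$ which is closed under taking subsets, write
\[
G^*_\K=\langle G_S^*\mid S\in\K\rangle.
\]
This subgroup of $G^*$ is mapped into itself by all the retractions $r_T$, $T\subseteq V$.

To describe a single stage, fix such a $\K$ and a non-empty set $\Delta\notin\K$ all of whose proper subsets lie in $\K$. Note that no member of $\K$ contains $\Delta$. For the next two lemmas we put
\[
M=G^*_\K,\qquad A=G_\Delta^*,\qquad B=\langle G_S^*\mid S\subsetneq\Delta\rangle,\qquad C=r_{\Delta^\perp}(M),
\]
and $N=G^*_{\Delta\cup\Delta^\perp}=A\times G^*_{\Delta^\perp}$. Then $r_\Delta(M)=B$, and both $B$ and $C$ lie in $M$. Every $z\in N$ equals $r_\Delta(z)r_{\Delta^\perp}(z)$, and so
\begin{equation}
\label{intersection}
M\cap N=B\times C.
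\end{equation}

\begin{lemma}
\label{amalgam}
The inclusions of $M$ and $A\times C$ in $G^*$ induce an isomorphism
\[
M\ast_{B\times C}(A\times C)\longrightarrow G^*_{\K\cup\{\Delta\}}.
\]
\end{lemma}

\begin{proof}
Only injectivity needs proof. Define a map $p$ from $G^*$ to the set of cosets $A/B$ by $p([g_n])=[h_\Delta(g_n)]B$. It has the following properties:
\begin{itemize}
\item[(a)] $p(a)=aB$ for $a\in A$;
\item[(b)] $p(gm)=p(g)$ for $g\in G^*$ and $m\in M$;
\item[(c)] $p(gz)=p(g)$ for $g\in G^*\setminus N$ and $z\in N$.
\end{itemize}
Property (a) is clear. By Lemma \ref{head}(1), $p$ is invariant under right multiplication by $G_S^*$ whenever $S$ does not contain $\Delta$. This gives (b), and also invariance under $G^*_{\Delta^\perp}$. Together with Lemma \ref{head}(2), in which the vertex $v$ can be taken to be the same for almost all $n$, it gives (c). Note that $p(m)=B$ for all $m\in M$.

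Consider a product
\[
w=a_1m_1\cdots a_km_k,
\]
where $k\ge1$, $a_i\in A\setminus B$, $m_i\in M$, and $m_i\notin N$ for $i<k$. We show by induction on $k$ that $p(w)=a_1B$, and that $w\notin N$ if $m_k\notin N$.

For $k=1$ the first claim follows from (a) and (b), and the second holds because $a_1\in N$. Let $k\ge2$ and put $w'=a_1m_1\cdots a_{k-1}m_{k-1}$. By induction $w'\notin N$, so (b) and (c) give
\[
p(w)=p(w'a_k)=p(w')=a_1B.
\]
Suppose that $w\in N$. Then $z=a_1^{-1}w\in N$, and $a_2m_2\cdots a_km_k=m_1^{-1}z$. By induction, $p$ takes the value $a_2B\ne B$ on the left-hand side. By (c), it takes the value $p(m_1^{-1})=B$ on the right-hand side. This contradiction completes the induction.

By (\ref{intersection}), and since $C\le M$, every element of the amalgam which is not in $M$ has the form $m_0w$ with $m_0\in M$ and $w$ as above. As $p(w)\ne B$, the image of $w$ in $G^*$ is not in $M$. Hence the image of $m_0w$ is non-trivial.
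\end{proof}

We can now prove the criterion which takes us from one stage to the next.

\begin{lemma}
\label{criterion}
Suppose that every finitely generated subgroup of $G^*_\K$ lifts, and that $G_\Delta$ is equationally Noetherian. Then every finitely generated subgroup of $G^*_{\K\cup\{\Delta\}}$ lifts.
\end{lemma}

\begin{proof}
It is enough to show that $H=\langle M_0,D\rangle$ lifts, where $M_0\le M$ and $D\le A$ are finitely generated. Put $C'=r_{\Delta^\perp}(M_0)$, a finitely generated subgroup of $C$. Replacing $M_0$ by $\langle M_0,C'\rangle$ does not change $C'$, so we may assume that $C'\le M_0$. Enlarging $D$, we may also assume that $r_\Delta(M_0)\le D$.

Let $P=D\cap B$ and $M'=\langle M_0,P\rangle\le M$. Since $r_\Delta(M_0)\le P$, we have $r_\Delta(M')=P$. We also have $r_{\Delta^\perp}(M')=C'$. Both $P$ and $C'$ lie in $M'$, so
\[
M'\cap(B\times C)=P\times C'=(D\times C')\cap(B\times C).
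\]
By Lemma \ref{amalgam} and the fact recalled in Subsection \ref{notation},
\begin{equation}
\label{subamalgam}
H=M'\ast_{P\times C'}(D\times C').
\end{equation}

Apply Corollary \ref{retraction} to the graph product $G_\Delta$. It provides a finitely generated group $B_1$ with $P\le B_1\le B$. The group $\langle M_0,B_1\rangle$ is a finitely generated subgroup of $M$ which contains $M'$. By hypothesis it lifts, say by homomorphisms
\[
\lambda_n:\langle M_0,B_1\rangle\to G.
\]
By Lemma \ref{lifting} applied to $G_\Delta$, the finitely generated subgroup $\langle D,B_1\rangle$ of $A$ lifts by homomorphisms
\[
\mu_n:\langle D,B_1\rangle\to G_\Delta.
\]
For almost all $n$, the maps $\lambda_n$ and $\mu_n$ agree on $B_1$, and $\lambda_n(C')\le G_{\Delta^\perp}$. This is because both conditions can be checked on finitely many generators.

For such $n$, the formula $dc\mapsto\mu_n(d)\lambda_n(c)$ defines a homomorphism $D\times C'\to G$, and it agrees with $\lambda_n$ on $P\times C'$. By (\ref{subamalgam}) there is a homomorphism $\nu_n:H\to G$ which equals $\lambda_n$ on $M'$ and $\mu_n$ on $D$. The equality $h=[\nu_n(h)]$ holds on $M'$ and on $D$, and therefore on $H$.
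\end{proof}

\begin{namedtheorem}[Theorem 1]
Let $G$ be a graph product over a finite graph, and let $\K$ be a collection of sets of vertices which is closed under taking subsets. If $G_\Delta$ is equationally Noetherian for every $\Delta\in\K$, then every finitely generated subgroup of $G^*_\K$ lifts.
\end{namedtheorem}

\begin{proof}
List the non-empty members of $\K$ as $\Delta_1,\ldots,\Delta_m$ in order of non-decreasing size, and put $\K_j=\{\emptyset,\Delta_1,\ldots,\Delta_j\}$. Each $\K_j$ is closed under taking subsets, and for $j<m$ it contains all proper subsets of $\Delta_{j+1}$. The group $G^*_{\K_0}$ is trivial, so the theorem follows from Lemma \ref{criterion} by induction on $j$.
\end{proof}

It remains to pass from the proper subsets of $V$ to $V$ itself. As in \cite{valiunas}, this is where the theorem of Groves and Hull is used.

\begin{namedtheorem}[Theorem 2]
A graph product over a finite graph is equationally Noetherian if and only if all of its vertex groups are.
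\end{namedtheorem}

\begin{proof}
The vertex groups are subgroups of the graph product $G$, so the condition is necessary. For the converse we use induction on $|V|$. We may assume that $|V|\ge2$ and that all vertex groups are non-trivial. Let $\K$ be the collection of proper subsets of $V$. By induction and Theorem 1, every finitely generated subgroup of $G^*_\K$ lifts. If $G^*_\K=G^*$, then we are done by Lemma \ref{lifting}. In particular we may assume that $\Gamma$ is not a join, so that $\st(v)\in\K$ for every $v\in V$.

Let $Y$ be the contact graph of $G$, and let $y_v$ be its vertex $(v,G_{\st(v)})$. A path of length $k$ from $y_v$ to $gy_v$ expresses $g$ as a product of $k+1$ elements of the subgroups $G_{\st(u)}$, $u\in V$. Hence
\begin{equation}
\label{bounded}
\lim_\omega d(y_v,g_ny_v)<\infty\quad\Longrightarrow\quad[g_n]\in G^*_\K.
\end{equation}
By Theorem \ref{contact}, $Y$ is hyperbolic and the action is acylindrical. If the orbits are bounded, then $G^*_\K=G^*$ by (\ref{bounded}). If $G$ is virtually cyclic, then it is linear and so equationally Noetherian. We may therefore assume that the action is non-elementary, and it suffices to verify the hypothesis of Theorem \ref{groveshull}.

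Let $H$ be finitely generated and let $\varphi_n:H\to G$ satisfy (\ref{nondivergent}). Conjugating the maps $\varphi_n$ changes neither their kernels nor the kernel of $\varphi=[\varphi_n]$. Every vertex of $Y$ is a translate of some $y_v$, so we may assume that for almost all $n$ the minimum in (\ref{nondivergent}) is attained at the same vertex $y_v$. By (\ref{bounded}) we have $\varphi(H)\le G^*_\K$, and so $\varphi(H)$ lifts by some homomorphisms $\lambda_n$. For almost all $n$, the maps $\lambda_n\circ\varphi$ and $\varphi_n$ agree on a finite generating set of $H$, and are therefore equal. For these $n$ we have $\ker\varphi\le\ker\varphi_n$, as required.
\end{proof}

\begin{cor}
\label{coefficients}
Let $G$ be a graph product of finitely generated equationally Noetherian groups over a finite graph. Then every system of equations in finitely many variables with coefficients in $G$ is equivalent in $G$ to a finite subsystem.
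\end{cor}

\begin{proof}
Write the coefficients as words in a finite generating set of $G$, and treat the generators as new variables. Theorem 2 gives an equivalent finite subsystem, and it remains equivalent when the generators are substituted back.
\end{proof}

Following \cite{gh}, we call a set of groups an \emph{equationally Noetherian family} if every system of equations has a single finite subsystem which is equivalent to it in all members of the set.

\begin{cor}
Let $\mathcal{G}$ be an equationally Noetherian family and let $\Gamma$ be a finite graph. Then the graph products over $\Gamma$ with vertex groups in $\mathcal{G}$ form an equationally Noetherian family.
\end{cor}

\begin{proof}
The direct product $\Pi$ of the members of $\mathcal{G}$ is equationally Noetherian, since equations in it are solved coordinatewise. All the groups in question embed in the graph product over $\Gamma$ of copies of $\Pi$, and Theorem 2 applies to this group.
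\end{proof}

\section{Limit groups and the Hopf property}

A \emph{limit group} over $G$ is a limit of finitely generated subgroups of $G$ in the space of marked groups. Equivalently, it is a finitely generated group which embeds in $G^*$. Once Theorem 2 is known, the arguments below are standard (see \cite{ould}).

\begin{namedtheorem}[Proposition 3]
Let $G$ be a graph product of equationally Noetherian groups over a finite graph. Then every limit group over $G$ is fully residually $G$. Moreover, the finitely generated residually $G$ groups are Hopfian, and they form only countably many isomorphism classes.
\end{namedtheorem}

\begin{proof}
By Theorem 2 and Lemma \ref{lifting}, a finitely generated group $L\le G^*$ lifts by some homomorphisms $\lambda_n$. Any finite subset of $L$ is mapped injectively by almost all $\lambda_n$, so $L$ is fully residually $G$.

Now let $F$ be a free group of finite rank, and consider the normal subgroups $K\le F$ for which $F/K$ is residually $G$. Such a $K$ is determined by its set of solutions in $G$, since it consists of all the words which vanish on that set. By Theorem 2, this is the set of solutions of a finite subset of $K$. So there are only countably many such $K$.

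For the same reason, an ascending chain of such subgroups stabilises: its union is equivalent to a finite subsystem, which lies in one term of the chain. If $\alpha$ is a surjective endomorphism of $F/K$, then the preimages in $F$ of the groups $\ker\alpha^n$ form such a chain. Hence $\ker\alpha^n=\ker\alpha^{n+1}$ for some $n$. As $\alpha^n$ is surjective, $\alpha$ is injective.
\end{proof}

\begin{cor}
Every finitely generated subgroup of a graph product of equationally Noetherian groups, over a finite or infinite graph, is Hopfian.
\end{cor}

\begin{proof}
Such a subgroup lies in the graph product over a finite full subgraph, so Proposition 3 applies.
\end{proof}

\end{document}
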